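\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cT}{\mathcal T}
\newcommand{\card}[1]{\left|{#1}\right|}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Edge-Disjoint Triangles in an Intersecting Family]{On the Number of Edge-Disjoint Triangles in an Intersecting Family}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\begin{abstract}
A family of edge-disjoint triangles with vertices in an $n$-point subset of the plane, any two of which have crossing sides, is shown to have at most $\lfloor n^2/9\rfloor$ members.
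This proves a conjecture of \'Alvarez-Rebollar, Cravioto-Lagos, Mar\'in, Sol\'e-Pi, and Urrutia, and the bound is attained whenever $3$ divides $n$.
More generally, if any two triangles with a common vertex have a common interior point, and no segment is a side of more than $\lambda$ triangles, then there are at most $\lambda n^2/9$ triangles.
For edge-disjoint triangles on points in general position that are only required to meet pairwise, the maximum is shown to be $n^2/9+O(n)$.
All three upper bounds come from one inequality for triple systems having a two-coloring that can be changed into its opposite one point at a time, with few monochromatic triples along the way.
\end{abstract}
\maketitle

\section{Introduction}
Lara and Rubio-Montiel \cite{Lara-Rubio} asked how many edge-disjoint triangles can be drawn on $n$ points in the plane so that every two of them cross, and conjectured that every point set in general position admits quadratically many.
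\'Alvarez-Rebollar, Cravioto-Lagos, Mar\'in, Sol\'e-Pi, and Urrutia \cite{Alvarez} proved this, and in turn conjectured the exact maximum over all sets of $3m$ points.
These questions are part of the extremal theory of triangles with prescribed intersection patterns, studied for points in convex position by Bra\ss{} \cite{Brass} and by Aronov et al.\ \cite{Aronov}.
When the triangles may share sides, the largest family with pairwise overlapping interiors has about $n^3/24$ members.
The exact number was found by Frankl, Holmsen, and Kupavskii \cite{Frankl} for convex position, and by F\"uredi, Mubayi, O'Neill, and Verstra\"ete \cite{Furedi} for general position.
Edge-disjoint families also arise in the geometric version of the Erd\H os--Faber--Lov\'asz problem considered by Huemer, Lara, and Rubio-Montiel \cite{Huemer}.

Let $V$ be a finite subset of $\R^2$.
A {\it triangle on $V$} is the convex hull of three noncollinear points of $V$.
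Two segments {\it cross} if they meet in a single point that is an endpoint of neither, and two triangles {\it overlap} if they have a common interior point.
The {\it multiplicity} of a family $\cT$ of triangles is the largest number of its members that have one side in common, so that $\cT$ is {\it edge-disjoint} when its multiplicity is at most $1$.
As in \cite{Alvarez}, we call $\cT$ an {\it intersecting family} if it is edge-disjoint and, for any two of its members, some side of the one crosses some side of the other.
We write $I(n)$ for the largest size of an intersecting family of triangles on an $n$-subset of the plane.

It is shown in \cite[Theorem 15]{Alvarez} that $3m$ points in convex position carry an intersecting family of $m^2$ triangles.
In the other direction, edge-disjointness alone gives $I(n) \leq n(n-1)/6$.
One can do better by noting that some line passes through the interiors of all the triangles and through no point of $V$.
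Such a line separates at most $n^2/4$ pairs of points, and each triangle uses two of these pairs.
Hence
\begin{equation}\label{easy}
\frac{1}{9} \leq \liminf_{n\to\infty} \frac{I(n)}{n^2} \leq \limsup_{n\to\infty} \frac{I(n)}{n^2} \leq \frac{1}{8}.
\end{equation}
The conjecture of \'Alvarez-Rebollar et al.\ \cite[Conjecture 16]{Alvarez} states that no set of $3m$ points carries an intersecting family of more than $m^2$ triangles.

Our main result settles this conjecture.
\begin{theorem}\label{main}
For every positive integer $n$, we have $I(n) \leq \floor{n^2/9}$, with equality whenever $3$ divides $n$.
\end{theorem}
The proof, which is completed in Section \ref{plane}, uses the crossing condition only for triangles that share a vertex.
We call a family {\it locally overlapping} if any two of its members with a common vertex overlap, and we obtain Theorem \ref{main} from the following stronger statement.
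\begin{theorem}\label{local}
A locally overlapping family of triangles on an $n$-subset of the plane with multiplicity at most $\lambda$ has at most $\lambda n^2/9$ members.
This bound is attained whenever $3$ divides $n$ and $\lambda$ is an integer with $1 \leq \lambda \leq n/3$.
\end{theorem}
The families that attain the bound are described in Section \ref{convex}.
In Section \ref{touch} we weaken the crossing condition in a different way, by allowing two triangles to touch.
The bound $n^2/9$ can then fail, but its leading coefficient survives.
\begin{theorem}\label{weak}
Let $V$ be an $n$-subset of the plane with $n \geq 3$ and no three points collinear.
An edge-disjoint family of triangles on $V$, any two of which have a point in common, has at most $n^2/9+2(n-1)$ members.
\end{theorem}

Sections \ref{reversals}--\ref{general} develop the combinatorial inequality behind these results.
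Ordering the plane in a given direction makes one vertex of each triangle first and another last, and this leads to a two-coloring of $V$ that changes into its opposite as the direction makes a half turn.
We select three of these colorings, sort the points into compartments according to their three colors, and count triangles through the pairs of points that they use.

The use of three simultaneous cuts has a long history.
Partitions into six equal parts by three concurrent lines are due to Buck and Buck \cite{Buck} and Ceder \cite{Ceder}, and Bukh \cite{Bukh} used them to find a point in many triangles.
\'Abrego, Fern\'andez-Merchant, Katz, and Kolesnikov \cite{Abrego} bounded the number of equilateral triangles in a point set by ordering it in three directions given by concurrent halving lines, counting the pairs that determine triangles, and discounting pairs within a compartment.
Our count is of the same kind.
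The constant $1/9$ also occurs in the work of Akaria and Yuster \cite{Akaria-Yuster} on packing directed triangles in regular tournaments, which is related to the case where all our triangles surround one point.
In our problem there need not be such a point, and the colorings need not be balanced or be induced by lines.
Lemmas \ref{quadratic} and \ref{topological} provide the substitute for a six-partition that this requires.

\section{Colorings and Reversals}\label{reversals}

A {\it triple system} on a nonempty finite set $V$ is a set $\cT$ of $3$-subsets of $V$, and its {\it multiplicity} is the largest number of its triples that contain one pair of points.
We regard a family of triangles as a triple system by identifying each triangle with its set of vertices.

A {\it coloring} of $V$ is a function $c \colon V \to \{-1,+1\}$.
A triple is {\it monochromatic} under $c$ if $c$ is constant on it.
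A {\it reversal} is a sequence of colorings $c_0,c_1,\ldots,c_L$ such that $c_L=-c_0$ and any two consecutive colorings differ on at most one point.
The {\it defect} of a reversal for $\cT$ is the largest number of triples of $\cT$ that are monochromatic under any one $c_j$.

\begin{example}
Suppose that $V$ is the disjoint union of $A$, $B$, and $C$, and that every triple of $\cT$ has one point in each of these sets.
Give $A$, $B$, $C$ the colors $+1$, $-1$, $-1$, respectively.
Now change the colors of the points one at a time, first in $B$, then in $A$, and finally in $C$.
While one set is being changed, the other two have opposite colors, so this is a reversal of defect $0$.
\end{example}

The reversals that we need are obtained by sampling continuous functions.
\begin{lemma}\label{sampling}
Let $\cT$ be a triple system on $V$, let $\epsilon>0$, and for each $v \in V$ let $f_v\colon\R\to\R$ be a continuous function with $f_v(\theta+\pi)=-f_v(\theta)$ for all $\theta$.
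Suppose that for each $\theta$, all but at most $b$ triples of $\cT$ contain both a point $v$ with $f_v(\theta)\geq\epsilon$ and a point $v'$ with $f_{v'}(\theta)\leq-\epsilon$.
Then $\cT$ has a reversal of defect at most $b$.
\end{lemma}
\begin{proof}
By uniform continuity, there are $0=\theta_0<\theta_1<\cdots<\theta_M=\pi$ with $|f_v(\theta_{j+1})-f_v(\theta_j)|<\epsilon$ for all $v \in V$ and $0 \leq j<M$.
For $j<M$, let $d_j(v)=+1$ if $f_v(\theta_j)\geq 0$ and $d_j(v)=-1$ otherwise, and let $d_M=-d_0$.
Then for every $j$, including $j=M$, the color $d_j(v)$ is the sign of $f_v(\theta_j)$ whenever this number is nonzero.

We form a reversal by passing from each $d_j$ to $d_{j+1}$, changing one at a time the points on which they differ.
A point $v$ with $|f_v(\theta_j)|\geq\epsilon$ is not changed during this passage, because $f_v(\theta_{j+1})$ is nonzero and has the same sign as $f_v(\theta_j)$.
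So all but at most $b$ triples contain both colors throughout the passage.
\end{proof}

\section{Compartments and Weights}\label{compartments}

Three colorings of $V$ assign to each point a vector in $\Sigma=\{-1,+1\}^3$, which we call its {\it compartment}.
For $\sigma,\sigma'\in\Sigma$, let $h(\sigma,\sigma')$ be the number of coordinates in which they differ, and define the {\it weight}
\[
w(\sigma,\sigma')=\frac{1}{3}\max\{h(\sigma,\sigma')-1,\,0\}.
\]

\begin{example}
Suppose that the three colorings record on which side of three concurrent lines a point lies.
Then the compartments that can occur are the six sectors cut out by the lines.
A pair of points has weight $0$ if they lie in the same sector or in neighboring sectors, weight $2/3$ if they lie in opposite sectors, and weight $1/3$ otherwise.
\end{example}

A triple that receives both colors in all three colorings always uses at least one unit of weight.
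\begin{lemma}\label{triple}
If $\sigma,\sigma',\sigma''\in\Sigma$ and there are exactly $k$ coordinates in which all three agree, then $w(\sigma,\sigma')+w(\sigma',\sigma'')+w(\sigma'',\sigma) \geq 1-2k/3$.
\end{lemma}
\begin{proof}
In each of the other $3-k$ coordinates, exactly two of the three pairs disagree.
So the three values of $h$ have sum $6-2k$, and the claim follows from $w \geq (h-1)/3$.
\end{proof}

We next bound the total weight that is available.
For a probability distribution $p$ on $\Sigma$, let
\[
W(p)=\sum_{\sigma,\sigma'\in\Sigma} w(\sigma,\sigma')\,p(\sigma)\,p(\sigma').
\]
The four compartments whose coordinates have product $+1$ are
\begin{align*}
\tau_0&=(+1,+1,+1), & \tau_1&=(+1,-1,-1),\\
\tau_2&=(-1,+1,-1), & \tau_3&=(-1,-1,+1),
\end{align*}
and the other four are their negatives.
For $0\leq j\leq 3$, we set
\begin{equation}\label{qdelta}
q_j=p(\tau_j)+p(-\tau_j) \qquad\text{and}\qquad \delta_j=p(\tau_j)-p(-\tau_j).
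\end{equation}

\begin{lemma}\label{quadratic}
If $q_0=q_3=1/3$ and $\delta_0+\delta_1+\delta_2+\delta_3=0$, then $W(p)\leq 2/9$.
\end{lemma}
\begin{proof}
Write $x_j=p(\tau_j)$ and $y_j=p(-\tau_j)$.
For $i\neq j$ we have $h(\tau_i,\tau_j)=h(-\tau_i,-\tau_j)=2$ and $h(\tau_i,-\tau_j)=1$, while $h(\tau_j,-\tau_j)=3$.
Since $W(p)$ is a sum over ordered pairs,
\begin{align*}
3W(p) &= \sum_{i\neq j}(x_ix_j+y_iy_j)+4\sum_j x_jy_j\\
&= \Big(\sum_j x_j\Big)^2+\Big(\sum_j y_j\Big)^2+\sum_j\big(4x_jy_j-x_j^2-y_j^2\big).
\end{align*}
The hypothesis on the $\delta_j$ makes $\sum_j x_j=\sum_j y_j=1/2$.
Furthermore, $4x_jy_j=q_j^2-\delta_j^2$ and $x_j^2+y_j^2=(q_j^2+\delta_j^2)/2$, so
\[
3W(p)=\frac12+\frac12\sum_j q_j^2-\frac32\sum_j\delta_j^2.
\]
As $q_0=q_3=q_1+q_2=1/3$, no $q_j$ exceeds $1/3$, and hence $\sum_j q_j^2\leq 1/3$.
Thus $3W(p)\leq 1/2+1/6=2/3$.
\end{proof}

\begin{remark}
The hypothesis on the $\delta_j$ cannot be dropped.
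If $\tau_0$, $\tau_1$, $\tau_2$, $\tau_3$ have probabilities $1/3$, $1/6$, $1/6$, $1/3$, then $W(p)=13/54>2/9$.
\end{remark}

\section{A General Upper Bound for Triple Systems}\label{general}

\begin{theorem}\label{bound}
Let $\cT$ be a triple system on an $n$-set $V$ with multiplicity at most $\lambda$.
If $\cT$ has a reversal of defect at most $b$, then $\card{\cT}\leq \lambda n^2/9+2b$.
\end{theorem}
\begin{proof}
Let $c_0,\ldots,c_L$ be the reversal, and extend it to all integer indices by the rule $c_{j+L}=-c_j$.
Consecutive colorings still differ on at most one point, and each $c_j$ has at most $b$ monochromatic triples.

We first interpolate between these colorings.
Let $\xi_v$, for $v\in V$, be independent random variables, each uniform on $[0,1)$.
For $s\in\R$, define the random coloring
\[
X_s(v)=c_{\floor{s+\xi_v}}(v).
\]
At each point, $X_s$ agrees with $c_{\floor{s}}$ or with $c_{\floor{s}+1}$.
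These two colorings differ on at most one point, so $X_s$ is equal to one of them.
In particular, $X_s$ always has at most $b$ monochromatic triples.
Note also that $X_{s+L}=-X_s$.

Given $s\in\R$ and $t,u\in[0,L]$, place each point $v$ in the random compartment
\[
\sigma_v=\big(X_s(v),\,X_{s+t}(v),\,X_{s+u}(v)\big).
\]
Let $p_v$ be the distribution of $\sigma_v$, and let $p=\frac1n\sum_{v\in V}p_v$.
The probability that $X_s(v)\neq X_{s'}(v)$ is at most $|s-s'|$, so $p$ is a continuous function of $(s,t,u)$.

We claim that $(s,t,u)$ can be chosen so that $p$ satisfies the hypotheses of Lemma \ref{quadratic}.
With the notation of \eqref{qdelta}, consider the following continuous functions of $(s,t,u)$:
\[
F_1=q_1+q_2-\frac13, \qquad F_2=q_3-q_0, \qquad G=\delta_0+\delta_1+\delta_2+\delta_3.
\]
Replacing $s$ by $s+L$ negates every $\sigma_v$, so it preserves $F_1$ and $F_2$ and negates $G$.
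The compartments $\pm\tau_1$ and $\pm\tau_2$ are precisely those whose first two coordinates differ, so $F_1=-1/3$ when $t=0$ and $F_1=2/3$ when $t=L$.
When $u=0$, the first and third coordinates of every $\sigma_v$ agree, so $q_3=0$.
When $u=L$, they differ, so $q_0=0$.
Since $q_0+q_3=2/3-F_1$ is always nonnegative, we find that
\[
F_2=F_1-\frac23\leq 0 \text{ when $u=0$}, \qquad F_2=\frac23-F_1\geq 0 \text{ when $u=L$}.
\]
These formulas also show that $F_1$ and $F_2$ never vanish together when $(t,u)$ is on the boundary of $[0,L]^2$.
By the topological Lemma \ref{topological} below, there is a point $(s,t,u)$ at which $F_1=F_2=G=0$.
There we have $q_0=q_3=1/3$ and $\sum_j \delta_j=0$, as claimed.
We fix this point, so that $W(p)\leq 2/9$ by Lemma \ref{quadratic}.

Now we count.
For any values of the $\xi_v$, apply Lemma \ref{triple} to the compartments of the three points of each triple in $\cT$, and add the resulting inequalities.
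The values of $k$ have sum at most $3b$, because each of the three colorings has at most $b$ monochromatic triples.
Weights are nonnegative, and each pair of points lies in at most $\lambda$ triples, so
\begin{equation}\label{count}
\card{\cT}-2b\leq \frac{\lambda}{2}\sum_{\substack{v,v'\in V\\ v\neq v'}} w(\sigma_v,\sigma_{v'}),
\end{equation}
where the sum is over ordered pairs.
For $v\neq v'$ the compartments $\sigma_v$ and $\sigma_{v'}$ are independent, so
\[
\E\, w(\sigma_v,\sigma_{v'})=\sum_{\sigma,\sigma'\in\Sigma} w(\sigma,\sigma')\,p_v(\sigma)\,p_{v'}(\sigma').
\]
The expression on the right is also nonnegative when $v=v'$.
Taking expectations in \eqref{count} and adding these extra terms, we obtain
\[
\card{\cT}-2b\leq\frac{\lambda}{2}\sum_{v,v'\in V}\ \sum_{\sigma,\sigma'\in\Sigma} w(\sigma,\sigma')\,p_v(\sigma)\,p_{v'}(\sigma')=\frac{\lambda n^2}{2}\,W(p)\leq\frac{\lambda n^2}{9}.\qedhere
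\]
\end{proof}

It remains to supply the topological lemma, which combines boundary conditions of Poincar\'e--Miranda type with a sign change of Borsuk--Ulam type.
We use the Brouwer degree $\deg(f,U)\in\Z$ at the value $0$, which is defined when $U\subseteq\R^2$ is bounded and open and $f\colon\overline{U}\to\R^2$ is continuous with no zero on $\partial U$.
We need three of its standard properties (see \cite[Chapter 2]{Lloyd}).
\begin{enumerate}[(D1)]
\item If $f(z)=z-z_0$ with $z_0\in U$, then $\deg(f,U)=1$.
\item If $U'$ and $U''$ are disjoint open subsets of $U$ whose union contains all the zeros of $f$, then $\deg(f,U)=\deg(f,U')+\deg(f,U'')$. (The degree on the empty set is $0$.)
\item Let $J$ be a compact interval, let $\Omega$ be a bounded, relatively open subset of $J\times\R^2$, and let $H\colon\overline{\Omega}\to\R^2$ be continuous with no zero on the boundary of $\Omega$ relative to $J\times\R^2$. Then $\deg(H(s,\cdot),\Omega_s)$ is the same for all $s\in J$, where $\Omega_s=\{z:(s,z)\in\Omega\}$.
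\end{enumerate}

\begin{lemma}\label{topological}
Let $L>0$ and $Q=[0,L]^2$, and let $F=(F_1,F_2)\colon\R\times Q\to\R^2$ and $G\colon\R\times Q\to\R$ be continuous.
Suppose that for all $s\in\R$ and $t,u\in[0,L]$,
\begin{enumerate}[\rm(i)]
\item $F(s+L,t,u)=F(s,t,u)$ and $G(s+L,t,u)=-G(s,t,u)$;
\item $F_1(s,0,u)\leq 0\leq F_1(s,L,u)$ and $F_2(s,t,0)\leq 0\leq F_2(s,t,L)$;
\item $F(s,t,u)\neq(0,0)$ if $(t,u)\in\partial Q$.
\end{enumerate}
Then $F$ and $G$ have a common zero.
\end{lemma}
\begin{proof}
Let $U$ be the interior of $Q$.
For $0\leq r\leq 1$, the map
\[
(t,u)\mapsto(1-r)F(0,t,u)+r\,(t-L/2,\,u-L/2)
\]
has no zero on $\partial Q$: this follows from (iii) when $r=0$, and from (ii) when $r>0$.
So $\deg(F(0,\cdot),U)=1$ by (D1) and (D3).

Suppose that $F$ and $G$ have no common zero.
Let $\Omega^+$ and $\Omega^-$ be the subsets of $[0,L]\times U$ on which $G$ is positive and negative, respectively.
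At a point $(s,t,u)$ of the boundary of either set relative to $[0,L]\times\R^2$, we have $(t,u)\in\partial Q$ or $G(s,t,u)=0$, and in both cases $F$ does not vanish.
So by (D3), the integers $d^\pm=\deg(F(s,\cdot),\Omega^\pm_s)$ do not depend on $s\in[0,L]$.
By (D2) at $s=0$, we have $d^++d^-=1$.
But (i) gives $\Omega^+_L=\Omega^-_0$ and $F(L,\cdot)=F(0,\cdot)$, so $d^+=d^-$.
Thus $2d^+=1$, which is impossible.
\end{proof}

\section{Points in Convex Position}\label{convex}

We now give families that meet our bounds.
When $\lambda=1$ and $3$ divides $n$, the following is the construction of \cite[Theorem 15]{Alvarez}.
\begin{construction}\label{arcs}
Let $n\geq 3$, and set $m_1=\floor{n/3}$, $m_2=\floor{(n+1)/3}$, and $m_3=\floor{(n+2)/3}$.
Label $n$ points on a circle
\[
a_1,\ldots,a_{m_1},\ b_1,\ldots,b_{m_2},\ c_1,\ldots,c_{m_3}
\]
in clockwise order.
For an integer $\lambda$ with $1\leq\lambda\leq m_3$, let $\cT_{n,\lambda}$ consist of the triangles $a_ib_jc_k$ for which $k-i-j$ is congruent modulo $m_3$ to one of $0,1,\ldots,\lambda-1$.
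\end{construction}

\begin{proposition}\label{lower}
The family $\cT_{n,\lambda}$ has $\lambda\floor{n/3}\floor{(n+1)/3}$ members and multiplicity $\lambda$, and any two of its members have crossing sides.
\end{proposition}
\begin{proof}
Each pair $(i,j)$ occurs with exactly $\lambda$ values of $k$.
Since $m_1,m_2\leq m_3$, each pair $(i,k)$ or $(j,k)$ occurs with at most $\lambda$ values of the remaining index.
This gives the size and the multiplicity.

Let $abc$ and $a'b'c'$ be distinct triangles with one vertex on each of the three arcs.
They differ on some arc, and after renaming the arcs cyclically and exchanging the triangles if necessary, we may assume that $a$ comes before $a'$ on the first arc.
Then $a$, $a'$, $b$, $c'$ are distinct and in clockwise order, so $ab$ crosses $a'c'$.
\end{proof}

\begin{remark}
Extremal families need not be tripartite.
Label the vertices of a regular $9$-gon by $\Z/9\Z$, and take the nine triangles $\{i,i+2,i+5\}$.
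They use every diagonal exactly once and all contain the center in their interiors, so they attain the bound of Theorem \ref{local} for $n=9$ and $\lambda=1$.
\end{remark}

\section{Triangles That Are Allowed to Touch}\label{touch}

For $\theta\in\R$ and a point $z=(x,y)$ of the plane, let
\[
\ell_\theta(z)=x\cos\theta+y\sin\theta.
\]
This function orders the plane in the direction $\theta$, and a half turn reverses the order, because $\ell_{\theta+\pi}=-\ell_\theta$.
When the triangles meet pairwise, a line that meets all of them can be rotated continuously through a half turn, and this produces a reversal.
We restate Theorem \ref{weak} before proving it.

\begin{theorem}
Let $V$ be an $n$-subset of the plane with $n \geq 3$ and no three points collinear.
An edge-disjoint family of triangles on $V$, any two of which have a point in common, has at most $n^2/9+2(n-1)$ members.
\end{theorem}
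\begin{proof}
Let $\cT$ be such a family, which we may assume to be nonempty, and set
\[
\alpha(\theta)=\max_{T\in\cT}\,\min_{z\in T}\ell_\theta(z) \qquad\text{and}\qquad \beta(\theta)=\min_{T\in\cT}\,\max_{z\in T}\ell_\theta(z).
\]
These functions are continuous, and $\alpha\leq\beta$ because any two triangles have a common point.
Also $\alpha(\theta+\pi)=-\beta(\theta)$ and $\beta(\theta+\pi)=-\alpha(\theta)$.
So the continuous functions
\[
f_v(\theta)=\ell_\theta(v)-\frac{\alpha(\theta)+\beta(\theta)}{2}
\]
satisfy $f_v(\theta+\pi)=-f_v(\theta)$, and for every $\theta$, each triangle of $\cT$ has a vertex $v$ with $f_v(\theta)\geq0$ and a vertex $v'$ with $f_{v'}(\theta)\leq0$.

Since no three points of $V$ are collinear, there is an $\epsilon>0$ such that no strip of width $2\epsilon$ contains three of them.
For each $\theta$, at most two points $v$ then have $|f_v(\theta)|<\epsilon$.
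By edge-disjointness, each point is a vertex of at most $(n-1)/2$ triangles.
Thus all but at most $n-1$ triangles have vertices $v$ and $v'$ with $f_v(\theta)\geq\epsilon$ and $f_{v'}(\theta)\leq-\epsilon$.
Lemma \ref{sampling} gives a reversal of defect at most $n-1$, and Theorem \ref{bound} with $\lambda=1$ finishes the proof.
\end{proof}

Together with Proposition \ref{lower}, this shows that the largest such family has $n^2/9+O(n)$ members.

\begin{example}
The additional term cannot simply be deleted.
If the lines of the Fano plane are drawn as triangles on seven points with no three collinear, then they are edge-disjoint and any two share a vertex, but $7>7^2/9$.
\end{example}

\section{Intersecting Triangles in the Plane}\label{plane}

A locally overlapping family need not have a line that meets all its members.
Nevertheless, no point can come first in one of its triangles and last in another with respect to the same direction, and this gives a reversal with no defect at all.

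\begin{lemma}\label{nodefect}
Every locally overlapping family $\cT$ of triangles on a nonempty finite set $V\subseteq\R^2$ has a reversal of defect $0$.
\end{lemma}
\begin{proof}
If $v\in V$ is not a vertex of any triangle of $\cT$, let $f_v$ be the zero function.
For any other $v\in V$, let $N_v$ be the set of all $\theta\in\R$ such that $\ell_\theta(v)=\max_{z\in T}\ell_\theta(z)$ for some $T\in\cT$ having $v$ as a vertex.
This set is nonempty, closed, and invariant under translation by $2\pi$.
Its translate $N_v+\pi$ is the set of all $\theta$ such that $\ell_\theta(v)=\min_{z\in T}\ell_\theta(z)$ for some $T\in\cT$ having $v$ as a vertex.

We claim that $N_v$ and $N_v+\pi$ are disjoint.
Otherwise there would be a $\theta$ and triangles $T,T'\in\cT$, both with vertex $v$, such that $\ell_\theta\leq\ell_\theta(v)$ on $T$ and $\ell_\theta\geq\ell_\theta(v)$ on $T'$.
The interiors of $T$ and $T'$ would then be disjoint.
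This is impossible if $T=T'$, and contrary to the hypothesis on $\cT$ if $T\neq T'$.

Being disjoint, closed, and $2\pi$-periodic, the sets $N_v$ and $N_v+\pi$ are at a positive distance from each other.
Choose $\epsilon>0$ that is no larger than any of these finitely many distances, and define
\[
f_v(\theta)=\dist(\theta,N_v+\pi)-\dist(\theta,N_v).
\]
Then $f_v$ is continuous and $f_v(\theta+\pi)=-f_v(\theta)$.
Moreover, $f_v\geq\epsilon$ on $N_v$ and $f_v\leq-\epsilon$ on $N_v+\pi$.
For every $\theta$ and every $T\in\cT$, the function $\ell_\theta$ attains its maximum over $T$ at some vertex $v$ and its minimum at some vertex $v'$, and then $f_v(\theta)\geq\epsilon$ and $f_{v'}(\theta)\leq-\epsilon$.
So Lemma \ref{sampling} applies with $b=0$.
\end{proof}

We also note that two triangles with crossing sides overlap.
Indeed, near the crossing point each of them coincides with a closed half-plane, and the two bounding lines are not parallel.
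We can now prove Theorems \ref{local} and \ref{main}, which we restate in that order.

\begin{theorem}\label{localagain}
A locally overlapping family of triangles on an $n$-subset of the plane with multiplicity at most $\lambda$ has at most $\lambda n^2/9$ members.
This bound is attained whenever $3$ divides $n$ and $\lambda$ is an integer with $1 \leq \lambda \leq n/3$.
\end{theorem}
\begin{proof}
The bound follows from Lemma \ref{nodefect} and Theorem \ref{bound} with $b=0$.
If $3$ divides $n$ and $1\leq\lambda\leq n/3$, then by Proposition \ref{lower} the family $\cT_{n,\lambda}$ has multiplicity $\lambda$ and $\lambda n^2/9$ members, any two of which have crossing sides and therefore overlap.
\end{proof}

\begin{theorem}
For every positive integer $n$, we have $I(n) \leq \floor{n^2/9}$, with equality whenever $3$ divides $n$.
\end{theorem}
\begin{proof}
An intersecting family has multiplicity at most $1$, and any two of its members overlap.
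So Theorem \ref{localagain} gives $I(n)\leq n^2/9$, and $I(n)$ is an integer.
If $3$ divides $n$, then Proposition \ref{lower} shows that $\cT_{n,1}$ is an intersecting family with exactly $n^2/9$ members.
\end{proof}

\end{document}
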